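\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\tube}{\mathbb T}
\newcommand{\smin}{s_{\min}}
\newcommand{\pmin}{p^{\min}}
\newcommand{\bfull}{b^{\mathrm F}}
\newcommand{\betafull}{\beta^{\mathrm F}}
\newcommand{\kappaham}{\kappa^{\mathrm H}}
\newcommand{\F}{\mathcal F}

\title{Maximally compressed polygons in lattice tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energy of self-avoiding polygons in an $L\times M$ tube of $\mathbb Z^3$, under a force $f$, has a linear asymptote as $f\to-\infty$. Beaton, Eng and Soteros expressed its intercept in terms of fully packed pieces of polygons, and conjectured that it is the growth rate of Hamiltonian polygons. We prove, for every tube, that the intercept is the upper growth rate of polygons of minimal span, and that the Hamiltonian growth rate is their lower growth rate. We also give an error term for the asymptote which cannot be improved in general. We then use a reflection argument to show that the conjectured value is correct to within $11/(L+1)$, uniformly in $M$. The conjecture therefore holds asymptotically as the cross-section grows. Exact equality for all tubes remains open.
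\end{abstract}

\section{Introduction}

A self-avoiding polygon in a lattice tube is a standard model of a ring polymer in a narrow channel. Atapour, Soteros and Whittington \cite{ASW} added a force $f$ along the channel and proved that the limiting free energy exists. Beaton, Eng and Soteros \cite{BES} found its asymptotes as $f\to\pm\infty$. In the compressive limit their answer is given by the growth rate of \emph{full blocks}, which are pieces of polygons that occupy every vertex in a portion of the tube.

They expected that the answer could be stated in terms of polygons, and conjectured that Hamiltonian polygons, which fill a whole box, have the same growth rate as full blocks. They checked this by transfer-matrix calculations in a number of small tubes, and restated the conjecture in \cite{BES2}. We know of no earlier bound on the difference between the two rates which tends to zero as a three-dimensional tube grows.

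Here we show that in every tube the asymptote is determined by a natural class of polygons, namely those whose span is as small as their length allows. In fact it is enough to let a polygon miss at most half a cross-section's worth of vertices of its box, however long the box is. We also bound the rate at which the asymptote is approached. Finally, we show that requiring the polygon to miss no vertices lowers the growth rate by at most $11/(L+1)$, where $L$ is the longer side of the cross-section. We do not prove that the loss is zero.

The obstruction to completing a full block to a Hamiltonian polygon is a conserved imbalance between the two colour classes of the lattice. For planar strips this invariant was used by \DJ oki\'c, Doroslova\v cki and Bodro\v za-Panti\'c \cite{DDB} in the study of 2-factors. Pulikkoonattu \cite{P}, who calls it the charge, used it to classify the communication classes of the planar transfer matrices without cycles. For strips, our identification of Hamiltonian polygons with the smallest charge overlaps with that work. The use of a mirror together with the Cauchy--Schwarz inequality is borrowed from reflection positivity \cite{FILS}. The difficulty here is that reflection creates unwanted cycles. In three dimensions we remove them by the familiar operation of switching the sides of a unit square (see for example \cite{UL}), inside a slab constructed for the purpose. In two dimensions we avoid them by a variant of a fact about meanders proved by Savitt \cite{Sav}.

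Section~\ref{sec:model} recalls the model and the known results. Section~\ref{sec:asymptote} treats the asymptote in a fixed tube. Section~\ref{sec:ham} compares it with the free energy of Hamiltonian polygons, and Section~\ref{sec:summary} describes what remains open.

\section{The model}\label{sec:model}

Fix integers $L\geq M\geq0$ with $L\geq1$, and put
\[
\tube=\{(x,y,z)\in\mathbb Z^3: x\geq0,\ 0\leq y\leq L,\ 0\leq z\leq M\},\qquad W=(L+1)(M+1).
\]
We suppress the dependence on $\tube$. Constants written $c,c',C,C'$ depend only on the tube, and the length $n$ of a polygon is always even.

Polygons in $\tube$ are required to meet the plane $x=0$. The \emph{span} of a polygon is its largest $x$-coordinate. If $p_n(s)$ polygons have length $n$ and span $s$, then
\[
Z_n(f)=\sum_s p_n(s)e^{fs},\qquad \F(f)=\lim_{n\to\infty}\frac1n\log Z_n(f),
\]
and the limit exists for all real $f$ \cite{ASW}.

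A \emph{layer} is the part of the tube in an integer plane $x=j$, and a \emph{section} is the part in a plane $x=j+\frac12$. A polygon of span $s$ meets $s+1$ layers. The vertices of these layers which it does not visit are its \emph{vacancies}, so a polygon with $v$ vacancies has length $W(s+1)-v$. Let $\smin(n)$ be the least span of a polygon of length $n$, and put
\[
\pmin_n=p_n(\smin(n)).
\]
These are the polygons which survive when $f\to-\infty$ at fixed $n$. Any polygon with fewer than $W$ vacancies has minimal span.

A polygon with no vacancies is \emph{Hamiltonian}. If $p^{\mathrm H}_n$ counts these, the limit
\[
\kappaham=\lim_{n\to\infty}\frac1n\log p^{\mathrm H}_n\geq0
\]
exists along the multiples of $W$ that are even (\cite{Eng} and \cite[Theorem 6]{BES}).

An \emph{$s$-block} is the part of a polygon in $s$ consecutive layers that it meets, together with the half-edges leaving them, taken up to $x$-translation. It is \emph{full} if it has no vacancies. If $\bfull_s$ counts full $s$-blocks, then $\betafull=\lim s^{-1}\log\bfull_s$ exists \cite[Lemma 3]{BES}. Theorem 5 of \cite{BES} states that
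\begin{equation}\label{eq:BES}
\lim_{f\to-\infty}\left(\F(f)-\frac fW\right)=\frac{\betafull}{W},
\end{equation}
and Conjecture 1 of that paper is
\begin{equation}\label{eq:conj}
\kappaham=\frac{\betafull}{W}.
\end{equation}

\section{The $f\to-\infty$ asymptote}\label{sec:asymptote}

We need some definitions before stating the two results of this section.

Call the points $(y,z)$ of the cross-section \emph{sites}. Number them $1,\dots,W$ along a path which starts at $(0,0)$ and runs back and forth through the rows. Site $i=(y,z)$ has \emph{colour} $\chi(i)=(-1)^{i-1}=(-1)^{y+z}$. Put
\[
\epsilon=\sum_{i=1}^W\chi(i),
\]
so that $\epsilon=0$ if $W$ is even and $\epsilon=1$ if $W$ is odd. The \emph{state} of a configuration at a section is the set of sites where it has an edge or half-edge meeting that section. The other sites are \emph{holes}, and we write $q$ for the sum of their colours.

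\begin{lem}\label{lem:charge}
Suppose every vertex of a layer has degree $2$ or is vacant. The values $q,q'$ at the two adjacent sections satisfy
\[
q+q'=2\sum_{i\ \mathrm{vacant}}\chi(i).
\]
\end{lem}

\begin{proof}
The sum of $\chi(i)\deg(i)$ over the layer is $2\epsilon-2\sum_{i\ \mathrm{vacant}}\chi(i)$. Edges inside the layer contribute zero to it, and the two sections contribute $\epsilon-q$ and $\epsilon-q'$.
\end{proof}

An \emph{$s$-packing} is a set of edges on $s\geq1$ consecutive layers, together with half-edges at the two ends, such that every vertex has degree $2$ and the number of half-edges at the left end is even. Its components are paths and cycles. By Lemma~\ref{lem:charge}, $q$ changes sign from each section to the next. We call $k=|q|$ the \emph{charge} of the packing. We have $q\equiv W\pmod 2$ and $q\geq-W/2$, and both $k$ and $-k$ occur as values of $q$. So the charge lies in
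\[
K=\{k: 0\leq k\leq W/2,\ k\equiv W\ (\mathrm{mod}\ 2)\}.
\]

A packing is \emph{proper} if it has no cycle and some path joins its two ends. Let $b_{k,s}$ be the number of proper $s$-packings of charge $k$, and let $b_s=\sum_k b_{k,s}$. A \emph{zigzag} is a path which fills two adjacent sites, crossing from one to the other in every layer. Putting zigzags on $\{1,2\},\dots,\{2k-1,2k\}$, all in phase, and straight lines on the other sites, shows that $b_{k,s}\geq1$ for $k\in K$. Cutting at a section gives $b_{k,s+t}\leq b_{k,s}b_{k,t}$. Hence the limits
\[
\beta_k=\lim_{s\to\infty}\frac1s\log b_{k,s}\geq0\qquad(k\in K)
\]
exist.

\begin{thm}\label{thm:min}
Let $0\leq v<W$, with $v$ even if $W$ is even. As $n\to\infty$ with $n\equiv-v\pmod W$,
\begin{equation}\label{eq:residue}
\frac1n\log\pmin_n\ \longrightarrow\ \frac1W\max\{\beta_k: k\in K,\ k\leq v+\epsilon\}.
\end{equation}
Moreover $\beta_\epsilon=W\kappaham$ and $\max_{k\in K}\beta_k=\betafull$. Consequently, in every tube,
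\begin{equation}\label{eq:supinf}
\limsup_{n\to\infty}\frac1n\log\pmin_n=\frac{\betafull}W,\qquad
\liminf_{n\to\infty}\frac1n\log\pmin_n=\kappaham.
\end{equation}
\end{thm}

\begin{thm}\label{thm:rate}
In every tube, as $f\to-\infty$,
\[
\F(f)=\frac fW+\limsup_{n\to\infty}\frac1n\log\pmin_n+O\!\left(e^{f/W}\right).
\]
The error is non-negative, and in the $2\times0$ tube it has order exactly $e^{f/W}$.
\end{thm}

Together these strengthen \eqref{eq:BES}, which is not used in their proofs.

\subsection{Closing a packing}

A \emph{link} of a configuration is a pair of its edges which are opposite sides of a unit square. To \emph{switch} the link is to replace them by the other two sides. In a \emph{family} of links, no two links are allowed to share an edge. A family \emph{connects} a configuration if the configuration becomes connected when the two edges of each link are regarded as attached to each other.

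\begin{lem}\label{lem:switch}
If a family of links connects a finite union of vertex-disjoint cycles, then switching some of its links gives a single polygon on the same vertices.
\end{lem}

\begin{proof}
Choose links forming a spanning tree on the set of cycles, and switch them one at a time. At each step both edges of the link are still present and lie on different cycles. The other two sides of the square are therefore absent, and the switch merges the two cycles.
\end{proof}

We extend configurations by the following rule. A \emph{domino} is a pair of adjacent sites. Given a state and a set $D$ of disjoint dominoes, the \emph{move} $D$ adds one layer. The layer contains the edge of every domino of $D$ which contains a hole. Holes not covered by $D$ give vacant vertices. Every vertex which now has degree $1$ receives an outgoing half-edge. The effect on the holes is as follows.
\begin{itemize}
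\item A hole which is alone in its domino passes to the other site of that domino.
\item Two holes in the same domino both disappear.
\item An uncovered hole stays where it is and produces one vacancy.
\end{itemize}
Each incoming half-edge is continued to an outgoing one, and we call the resulting forward paths \emph{strands}. A domino with two holes starts two new strands, joined to each other. Thus every component of a sequence of moves reaches its last section.

\begin{lem}\label{lem:cap}
A packing of charge $k$ can be continued to the right by a finite sequence of layers, called a \emph{cap}, which depends only on its right-hand state and has the following properties. Exactly $(k-\epsilon)/2$ vertices of the cap are vacant, the others have degree $2$, and no half-edge leaves on the right. The cap is connected by a family of links inside it, made of edges parallel to the $x$-axis. Its last layer contains the edge $\{1,2\}$.
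\end{lem}

\begin{proof}
All dominoes in this proof have the form $\{i,i+1\}$.

\emph{Step 1: giving each hole a domino.} If $W$ is even, all sites can be covered by disjoint dominoes. If $W$ is odd, all sites except any chosen odd-numbered one can be covered. So the holes can be covered, unless $W$ is odd and every odd-numbered site is a hole.

In that case $q\leq(W-1)/2$ forces some even site $2j$ to be a hole too. Add a layer containing the path $2j-1,2j,2j+1$, with outgoing half-edges at its ends. Cover the remaining sites by dominoes and treat them as in a move. This layer has no vacancy, each of its components has an outgoing half-edge, and afterwards site $2j-1$ is not a hole.

In either case we can now make a move covering all the holes. After it the holes lie in disjoint dominoes, one in each, which we call their \emph{homes}. From now on each move includes the home of every hole for which no other instruction is given. Such a hole oscillates in its home, changing colour at each move.

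\emph{Step 2: removing holes of opposite colours.} Let $a<b$ be holes with no hole between them. The homes of the other holes contain neither $a$ nor $b$, and so avoid the interval $[a,b]$. If $b-a$ is odd, move these two holes towards each other until they are adjacent, and then cover them by one domino. They disappear, and no vacancy is produced. Such a pair exists as long as both colours occur among the holes. By Lemma~\ref{lem:charge}, repetition therefore leaves exactly $k$ holes, all of one colour.

\emph{Step 3: removing holes of the same colour.} Take consecutive holes $a<b$, so that now $b-a$ is even. Move $a$ to $a+1$ and leave $b$ uncovered. This produces one vacancy, after which the two holes can be removed as in Step 2. The remaining holes still have a common colour. Doing this $(k-\epsilon)/2$ times leaves $\epsilon$ holes. If one is left, move it to site $1$ and give it the home $\{1,2\}$.

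\emph{Step 4: linking and closing.} The state is now $\{1+\epsilon,\dots,W\}$. Make four more moves. After the second and after the fourth, every strand is back at its present site. In the first of these two sections link the strands at $i$ and $i+1$ for odd $i$, and in the second do so for even $i$, where $1+\epsilon\leq i<W$. These links form a family which connects all the strands, and hence everything constructed so far.

If $W$ is even, finish with a layer containing the edges $\{1,2\},\{3,4\},\dots$. If $W$ is odd, make one more move, which takes the hole to site $2$. Then finish with a layer containing the path $1,2,3$ and the edges $\{4,5\},\{6,7\},\dots$.
\end{proof}

Adjoin two auxiliary points to a packing, one attached to all its left half-edges and one to all its right half-edges. Call the packing \emph{linked} by a family of its links if that family connects the result. A proper packing is linked by the empty family.

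\begin{lem}\label{lem:close}
There is a constant $c$ such that any linked packing of charge $k$ can be turned into a polygon with exactly $k-\epsilon$ vacancies, by switching some links of the given family and adding at most $c$ layers at each end. The last layer of the polygon contains the edge $\{1,2\}$.
\end{lem}

\begin{proof}
Attach a cap on the right and, by reflection, a cap on the left. Their lengths are bounded because there are finitely many states. The result is a union of vertex-disjoint cycles. Each cap with its links plays the part of one auxiliary point, so Lemma~\ref{lem:switch} applies.
\end{proof}

\subsection{Polygons of minimal span}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
A run of full layers of a polygon, excluding its first and last layers, is a proper packing. Indeed, it contains no cycle, and the polygon has vertices on both sides of it. Conversely, every proper packing is a full block by Lemma~\ref{lem:close}. Hence
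\begin{equation}\label{eq:compare}
b_s\leq\bfull_s\leq Cb_{s-2}\qquad(s\geq3),
\end{equation}
and $\betafull=\max_k\beta_k$.

For the lower bound in \eqref{eq:residue} we use two ways of lengthening a polygon whose last layer contains the edge $\{1,2\}$. Both preserve that property.
\begin{itemize}
\item[(a)] For $2\leq j\leq W$, take the cycle in the next two layers which runs along $1,\dots,j$ in one layer and back in the other. Join it to the polygon by switching the two facing edges $\{1,2\}$. This adds two layers and $2(W-j)$ vacancies.
\item[(b)] Apply (a) without adding vacancies. Then, for some $1\leq j\leq W/2$, replace each of the edges $\{1,2\},\dots,\{2j-1,2j\}$ of the last layer by a three-edge detour through the next layer. In total this adds three layers and $W-2j$ vacancies.
\end{itemize}
Let $k\in K$ with $k\leq v+\epsilon$, and close a proper $s$-packing of charge $k$ by Lemma~\ref{lem:close}. The number $v-(k-\epsilon)$ lies in $[0,W-1]$ and can be odd only if $W$ is odd. So one use of (a) or (b) brings the number of vacancies to $v$.

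We can then add full layers two at a time, and also three at a time if $W$ is even. When $W$ is odd, even lengths which agree modulo $W$ agree modulo $2W$. So for a suitable $c'$, every large $n\equiv-v\pmod W$ can be reached from every such packing with $s=\lfloor n/W\rfloor-c'$. The polygon has minimal span because $v<W$. It contains the packing unchanged, starting in one of its first $c+1$ layers. Thus $\pmin_n\geq b_{k,s}/(c+1)$, which gives the lower bound.

It also follows that, for these $n$, all polygons of minimal span have exactly $v$ vacancies. Any section of such a polygon has at most $v/2$ vacancies on one of its two sides. Beyond either end of the polygon $q=\epsilon$, so Lemma~\ref{lem:charge} gives $|q|\leq v+\epsilon$ at every section. Remove the first and last layers and all layers with vacancies. There are only polynomially many choices for the positions and contents of the removed layers. What remains is at most $v+1$ proper packings, each of charge at most $v+\epsilon$, with $n/W+O(1)$ layers in all. This gives the upper bound.

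Taking $v=0$ in \eqref{eq:residue} gives $\kappaham=\beta_\epsilon/W$, which is the smallest of the limits. Taking $v=\max K-\epsilon$ gives $\betafull/W$, which is the largest. This proves \eqref{eq:supinf}.
\end{proof}

\subsection{The error term}

We first show that the number of full blocks has no growing subexponential factor.

\begin{lem}\label{lem:pure}
There is a constant $C$ such that $\bfull_s\leq Ce^{\betafull s}$ for all $s$.
\end{lem}

\begin{proof}
Let $S$ be an end state of a packing of charge $k<W/2$. We construct a packing $J(S)$ which has state $S$ at both ends and is connected by a family of links.

Perform Steps 1 and 2 of Lemma~\ref{lem:cap}, leaving $k$ holes. The sites are now divided into $W-k$ consecutive \emph{cells}, namely the $k$ homes and $W-2k\geq1$ single sites. Each cell carries one strand. A home and a neighbouring single site can exchange places: wait until the hole is next to the single site, and declare these two sites to be its home. So for each $j<W-k$ we can arrange that the $j$th cell is a single site. The $j$th and $(j+1)$th strands are then adjacent in at least one of any two successive sections, and we link them there. Do this for each $j$, using different sections. The strands keep their order throughout, so all of them are connected. Appending the mirror image of all these layers gives $J(S)$.

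Now let $\mathcal B$ be the set of proper $s$-packings with given left and right states $S,S'$. For $A_1,\dots,A_r\in\mathcal B$, form the packing
\[
A_1,\ J(S'),\ \overline{A_2},\ J(S),\ A_3,\ \dots,
\]
where the bar denotes reflection in the $x$-direction. It is linked by the links of the pieces $J$, since every component of $A_i$ reaches an end of $A_i$ and some component reaches both.

If the charge is $W/2$, omit the pieces $J$. In this case the holes at successive sections are alternately the two colour classes. Each edge within a layer then joins a vertex entered from the left to a vertex with an exit to the right. So every component runs from end to end, and the packing is proper.

In both cases Lemma~\ref{lem:close} gives a full block from which $A_1,\dots,A_r$ can be read off. Hence $|\mathcal B|^r\leq\bfull_N$ for some $N$ with $rs\leq N\leq r(s+c')$. Letting $r\to\infty$ gives $|\mathcal B|\leq e^{\betafull(s+c')}$. Sum over $S,S'$ and use \eqref{eq:compare}.
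\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The inequality $Z_n(f)\geq\pmin_ne^{f\smin(n)}$ and Theorem~\ref{thm:min} give $\F(f)\geq(f+\betafull)/W$.

For the upper bound, put $\delta=Ae^{f/W}$ and $F=(f+\betafull+\delta)/W$, where the constant $A$ is chosen below. Take $f$ so negative that $\delta\leq1$ and $F<0$. A polygon with $N$ layers and $v$ vacancies contributes
\[
e^{-f}e^{-(\betafull+\delta)N}e^{Fv}
\]
to $\sum_nZ_n(f)e^{-Fn}$. With $\bfull_0=1$, Lemma~\ref{lem:pure} gives
\[
B:=\sum_{s\geq0}\bfull_se^{-(\betafull+\delta)s}\leq\frac{2C}{\delta}.
\]
Cut each polygon at its non-full layers. If $C'$ is the number of $1$-blocks, then
\[
\sum_nZ_n(f)e^{-Fn}\leq e^{-f}B\sum_{j\geq0}\left(C'e^FB\right)^j .
\]
The ratio of this series is at most $2CC'e^{(\betafull+1)/W}/A$, which is less than $1$ for large $A$. The series then converges, so $\F(f)\leq F$, as required.

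In the $2\times0$ tube, each section crossed by a polygon has exactly one hole. Across an interior layer the hole either stays fixed, in which case the layer has length $2$, or moves to an adjacent site, in which case it has length $3$. With weight $t$ per edge, the transfer matrix has largest eigenvalue $t^2+\sqrt2\,t^3$. Hence $e^f(e^{-2\F}+\sqrt2\,e^{-3\F})=1$, that is,
\[
\F(f)=\frac f3+\frac{\log2}6+\frac13\log\left(1+\frac{e^{\F(f)}}{\sqrt2}\right).
\]
The last term has order $e^{f/3}$.
\end{proof}

\section{Hamiltonian polygons}\label{sec:ham}

By Theorem~\ref{thm:min}, the conjecture \eqref{eq:conj} says that $\beta_k$ is largest at $k=\epsilon$. A full block of any other charge lies in no Hamiltonian polygon, so it has to be altered along its whole length. The result of this section bounds the cost of doing so.

\begin{thm}\label{thm:ham}
For every tube,
\[
0\leq\frac{\betafull}W-\kappaham\leq\frac{11}{L+1}.
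\]
If $M=0$, the constant $11$ can be replaced by $\log24$. In particular,
\[
0\leq\lim_{f\to-\infty}\left(\F(f)-\frac fW-\kappaham\right)\leq\frac{11}{\sqrt W}.
\]
\end{thm}

The lower bound follows from \eqref{eq:supinf}, and the last statement follows from the first because $L+1\geq\sqrt W$. For the upper bound we take two lower halves of packings, reflect one, and join them. Their contributions to $q$ will cancel.

Let $2h\leq L+1$. A \emph{half-packing} is a configuration on the box
\[
1\leq x\leq s,\qquad 0\leq y<h,\qquad 0\leq z\leq M
\]
which has degree $2$ at every vertex and has no cycle. Half-edges are allowed at the two ends and through the \emph{top} face $y=h-\frac12$. Let $u_s$ be the number of half-packings. Put $g=3$ if $M\geq1$ and $g=2$ if $M=0$. Then
\begin{equation}\label{eq:halves}
b_s\leq2^W\,u_s^2\,g^{(L+1-2h)(M+1)s}.
\end{equation}
To see this, first specify the left state of a proper packing and its parts in $y<h$ and $y>L-h$. These parts are a half-packing and a reflected half-packing. Then visit the remaining vertices in lexicographic order. At each one the edges in the negative coordinate directions are already known. The number of edges in the positive directions is therefore determined, and there are at most $g$ ways to choose them.

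With $h=0$ this argument gives $\betafull/W\leq\log g$. Since $\kappaham\geq0$, it proves the theorem when $M\geq1$ and $L+1\leq9$, and when $M=0$ and $L+1\leq3$. We exclude these cases from now on.

\subsection{Three-dimensional tubes}

Suppose $M\geq1$ and $s$ is even. Let $\Pi=\{1,\dots,s\}\times\{0,\dots,M\}$, with coordinates $(x,z)$. In this subsection a \emph{plane} is a copy of $\Pi$ at a fixed value of $y$.

\begin{lem}\label{lem:slab}
For every $X\subseteq\Pi$ there is a configuration on eight consecutive planes with the following properties.
\begin{itemize}
\item[(i)] Every vertex has degree $2$. The only half-edges leave through the bottom and top faces, in both cases at exactly the positions $X$.
\item[(ii)] The configuration is connected by a family of links.
\item[(iii)] Each of the layers $x=1$ and $x=s$ contains an edge which is in none of these links.
\end{itemize}
\end{lem}

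\begin{proof}
The definition of a move applies equally in the $y$-direction, with $\Pi$ as the set of sites. We use two tilings of $\Pi$. The tiling $D_1$ consists of all dominoes $\{(2j-1,z),(2j,z)\}$. The tiling $D_2$ consists of all dominoes $\{(x,0),(x,1)\}$, together with the dominoes of $D_1$ that have $z\geq2$.

Starting from the state $X$, build planes $1,2,3,4$ by the moves $D_1,D_1,D_2,D_2$. Let planes $5,6,7,8$ be their mirror image. Every hole is covered at every move, so (i) holds. Write $E_i$ for the set of edges between planes $i$ and $i+1$. Every component contains an edge of $E_4$, and so is its own mirror image. A link and its mirror image therefore join the same components.

Consider the two moves with a common tiling $D$, forming planes $i$ and $i+1$, where $i=1$ or $3$. Each domino of $D$ carries one or two edges of $E_i$, and the same strands pass through it in $E_{i+1}$. A domino with two strands has a link between them in both $E_i$ and $E_{i+1}$.

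Now let $d,d'$ be dominoes of $D$ which together form a $2\times2$ square. If each carries one strand, then plane $i+1$ contains the edges of both dominoes, and these form a link. Otherwise one of them carries two strands, and any strand of the other is adjacent to one of these. There is then a link between $d$ and $d'$ in $E_i$, and also one in $E_{i+1}$.

For each $j$, the dominoes of $D_1$ with $x\in\{2j-1,2j\}$ form a \emph{stack} $d_1,d_2,\dots$, ordered by $z$. The dominoes $d_x=\{(x,0),(x,1)\}$ of $D_2$ form one more stack. Consecutive dominoes of a stack form a square. We choose links in the following places.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & stacks of $D_1$ & stack of $D_2$\\ \hline
within a domino with two strands & $E_1$ & $E_4$\\
between $d_m$ and $d_{m+1}$, $m$ odd & plane 2 or $E_2$ & plane 4 or $E_3$\\
between $d_m$ and $d_{m+1}$, $m$ even & plane 7 or $E_6$ & plane 5 or $E_5$\\ \hline
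\end{tabular}
\end{center}
The last row uses mirror images of the links described above. Different entries of the table use different edges, and links within one entry involve disjoint sets of dominoes. So these links form a family, and they connect all the strands in each stack.

In particular, all components meeting $E_3$ at $z\leq1$ are connected to one another. A component meeting $E_1$ is connected, through its stack, to one which meets $E_1$ at $z=0$, and that one goes on to meet $E_3$ at $z\leq1$. A component which does not meet $E_1$ must start at a domino with two holes in plane $3$. Such a domino is not in $D_1$, so this component also meets $E_3$ at $z\leq1$. This proves (ii).

For (iii), take an edge of $E_5$ in each of the dominoes $d_1$ and $d_s$ of $D_2$. Since $s$ is even, the links in $E_5$ involve only $d_2,\dots,d_{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham} for $M\geq1$]
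Choose $h\geq1$ with $L+1-2h\in\{8,9\}$, and let $s$ be even. Classify half-packings by their left state and by the set $X\subseteq\Pi$ of positions of their top half-edges. There are at most $2^{W+(M+1)s}$ classes. By the Cauchy--Schwarz inequality, at least
\begin{equation}\label{eq:pairs}
u_s^2\,2^{-W-(M+1)s}
\end{equation}
ordered pairs $(U,U')$ lie in a common class.

Given such a pair, put the slab of Lemma~\ref{lem:slab} on top of $U$. Above it put the image of $U'$ under the reflection $y\mapsto2h+7-y$. The left state of the result is invariant under this reflection, which reverses colours. So it has an even number of half-edges, and the colours of its holes sum to zero.

Delete the edge in the layer $x=1$ provided by (iii), and give both its endpoints a left half-edge. Do the same on the right in the layer $x=s$. At the left end this removes two holes of opposite colours, so both conclusions of the previous paragraph still hold.

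If $L+1=2h+8$, then $W$ is even and we have a packing of charge $0$. Otherwise the plane $y=L$ remains to be filled. If $M+1$ is even, fill it with straight lines. If $M+1$ is odd, use one zigzag and $M-1$ straight lines, which adds one hole and an even number of half-edges. In every case we obtain a packing of charge $\epsilon$.

This packing is linked by the links of the slab. The slab was connected by them, and each deleted edge has been replaced by a connection through an auxiliary point. So the slab and both auxiliary points are connected to one another. A component which avoids the slab is not a cycle, and therefore reaches an auxiliary point.

Lemma~\ref{lem:close} now gives a Hamiltonian polygon with at most $s+2c$ layers. It contains $U$ and the image of $U'$ unchanged, so it arises from at most $c+1$ pairs. The number of Hamiltonian polygons with at most $s+2c$ layers is $e^{(W\kappaham+o(1))s}$. Comparing this with \eqref{eq:pairs} and \eqref{eq:halves}, and letting $s\to\infty$, we find
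\[
W\kappaham\geq\betafull-(M+1)(9\log3+\log2).
\]
Since $9\log3+\log2<11$, the result follows.
\end{proof}

\subsection{Two-dimensional strips}

When $M=0$ there is no room for the stacks of Lemma~\ref{lem:slab}. Instead we join each top half-edge of one half to the \emph{next} top half-edge of the other. The following variant of \cite[Proposition 5.12]{Sav} will show that no cycle is formed.

\begin{lem}\label{lem:meander}
Let $\mathcal A$ be a finite set of disjoint pairs of integers, no two of which interlace. For each $\{i,j\}\in\mathcal A$, draw a semicircle below the real axis joining $i$ to $j$, and a semicircle above it joining $i-1$ to $j-1$. The drawing contains no closed curve.
\end{lem}

\begin{proof}
Let $d(i)$ be the number of pairs $\{a,b\}\in\mathcal A$ with $a\leq i<b$. Suppose a lower semicircle joins $i<j$. Since pairs do not interlace, every pair other than $\{i,j\}$ contributes equally to $d(i)$ and $d(j)$. Hence $d(j)=d(i)-1$. If an upper semicircle joins $i<j$, the same reasoning applied to the pair $\{i+1,j+1\}$ gives $d(j)=d(i)+1$.

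From left to right, the tangent turns by $\pi$ along a lower semicircle and by $-\pi$ along an upper one. So along any semicircle, in either direction, it turns by $-\pi$ times the change in $d$. Its total turning around a closed curve would be zero. But such a curve would be simple with a continuous tangent, and so would have total turning $\pm2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham} for $M=0$]
Here $W=L+1$. Choose $h\geq1$ with $W-2h\in\{2,3\}$. For a half-packing, let $X=\{x_1<\dots<x_r\}$ be the positions of its top half-edges. Let $\mathcal A$ consist of the pairs $\{i,j\}$ for which a path joins the half-edges at $x_i$ and $x_j$. By planarity these pairs do not interlace.

Mark a top half-edge with a closing bracket if its path leads to the left end or to an earlier top half-edge, and with an opening bracket otherwise. By planarity again, the usual matching of brackets recovers $\mathcal A$. So there are at most $3^s$ possibilities for $(X,\mathcal A)$. By the Cauchy--Schwarz inequality, at least $2^{-W}3^{-s}u_s^2$ ordered pairs $(U,U')$ have the same left state, the same $X$ and the same $\mathcal A$.

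Given such a pair, leave $U$ in place. Reflect $U'$ in the row $y=h$ and translate it one unit to the left. In that row, include the edge from $x-1$ to $x$ exactly when $x\notin X$. Keep only the layers $1,\dots,s-1$. The vertex $(x,h)$ has a downward edge if $x\in X$ and a leftward edge otherwise. It has an upward edge if $x+1\in X$ and a rightward edge otherwise. So every vertex has degree $2$.

For $1\leq i<r$, a segment of the middle row joins the $i$th top half-edge of $U$ to the $(i+1)$th of $U'$. Any other segment of this row reaches an end. A cycle would therefore pass alternately through paths of $U$ and $U'$ by way of the numbered segments. Representing the $i$th segment by the integer $i$ would give a closed curve in Lemma~\ref{lem:meander}. Hence there is no cycle.

We next sum the colours of the holes at the left end. Let $q_0$ be this sum for the common left state of $U$ and $U'$. Let $q_1$ be the corresponding sum for $U'$ at $x=\frac32$, before it is moved. Put $\theta=1$ if $1\in X$ and $\theta=0$ otherwise. The degree count of Lemma~\ref{lem:charge}, applied to the first layer of $U'$ with its possible top half-edge, gives
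\[
q_0+q_1=(-1)^{h-1}\theta.
\]
Reflection in a row preserves colours, and the middle row has a hole at the left end exactly when $\theta=1$. The total is thus $q_0+q_1+(-1)^h\theta=0$. In particular these $2h+1$ rows have an even number of holes, and so an odd number of left half-edges.

Fill the remaining row with a straight line if $W=2h+2$. Fill the remaining two rows with a zigzag if $W=2h+3$. This adds one left half-edge and a path from end to end, and gives a proper $(s-1)$-packing of charge $\epsilon$. The packing determines $U$ and $U'$ apart from one layer of each. By \eqref{eq:halves},
\[
b_s\leq2^W8^su_s^2\leq C\,24^s\,b_{\epsilon,s-1}.
\]
So $\betafull\leq\beta_\epsilon+\log24$, and $\beta_\epsilon=W\kappaham$ by Theorem~\ref{thm:min}.
\end{proof}

\section{Summary and Discussion}\label{sec:summary}

In every tube, the $f\to-\infty$ asymptote of the free energy is determined by polygons of minimal span, and it is approached with error $O(e^{f/W})$. Polygons with at most $W/2$ vacancies, all near their two ends, already attain its intercept. At fixed $n$ we have
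\[
\lim_{f\to-\infty}e^{-f\smin(n)}Z_n(f)=\pmin_n .
\]
So Theorem~\ref{thm:min} shows that, with this normalisation, the limits $n\to\infty$ and $f\to-\infty$ can be interchanged along each residue class $n\equiv-v\pmod W$ with $\max K-\epsilon\leq v<W$. The interchange discussed in \cite{BES} was conditional on \eqref{eq:conj}. Theorem~\ref{thm:ham} shows that the difference between the two sides of \eqref{eq:conj} tends to zero along every sequence of tubes with $W\to\infty$, including strips and tubes of fixed thickness.

We have not proved or disproved \eqref{eq:conj} itself. By Theorem~\ref{thm:min} it is equivalent to the inequalities $\beta_k\leq\beta_\epsilon$ for $k\in K$, and also to the existence of $\lim_n n^{-1}\log\pmin_n$. The numerical evidence suggests that the margin is small. For the $L\times1$ tubes with $L=1,2,3,4$, the two largest growth rates in \cite[Table 1]{BES} differ by about $0.62$, $0.48$, $0.36$ and $0.30$ per layer. If this gap tends to zero, then no comparison which loses a fixed amount of entropy per layer, as ours does, will settle the conjecture.

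\begin{thebibliography}{9}

\bibitem{ASW} M. Atapour, C. E. Soteros and S. G. Whittington, Stretched polygons in a lattice tube, \emph{J. Phys. A} \textbf{42} (2009), 322002.

\bibitem{BES} N. R. Beaton, J. W. Eng and C. E. Soteros, Polygons in restricted geometries subjected to infinite forces, \emph{J. Phys. A} \textbf{49} (2016), 424002; arXiv:1604.07465.

\bibitem{BES2} N. R. Beaton, J. W. Eng and C. E. Soteros, Knotting statistics for polygons in lattice tubes, arXiv:1811.12581.

\bibitem{DDB} J. \DJ oki\'c, K. Doroslova\v cki and O. Bodro\v za-Panti\'c, The structure of the 2-factor transfer digraph common for rectangular, thick cylinder and Moebius strip grid graphs, arXiv:2212.00317.

\bibitem{Eng} J. W. Eng, M.Sc. thesis, University of Saskatchewan, 2014.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity. I, \emph{Comm. Math. Phys.} \textbf{62} (1978), 1--34.

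\bibitem{P} R. Pulikkoonattu, Endpoint information in Hamiltonian paths on rectangular grids, arXiv:2612.33856.

\bibitem{Sav} D. Savitt, Polynomials, meanders, and paths in the lattice of noncrossing partitions, arXiv:math/0606169.

\bibitem{UL} C. Umans and W. Lenhart, Hamiltonian cycles in solid grid graphs, \emph{Proc. 38th IEEE Symposium on Foundations of Computer Science} (1997), 496--505.

\end{thebibliography}

\end{document}
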